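\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\CR}{cr}

\title{Exact crossing numbers of complete graphs\\ in surfaces of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sun proved that for $n \neq 9$, the complete graph $K_n$ attains Kainen's lower bound on the crossing number in the last orientable surface for which that bound is nonnegative. For all sufficiently large $n$, we determine the crossing number of $K_n$ exactly in every closed surface, orientable or not, of Euler genus at least $n(n-1)/10$. This accounts for asymptotically two fifths of the surfaces in which $K_n$ does not embed. In particular, we find all surfaces in which Kainen's bound is attained, and we prove Sun's conjecture on Kainen drawings for all but finitely many surfaces.
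\end{abstract}

\section{Introduction}

For a graph $G$ and a closed surface $\Sigma$, let $\CR_\Sigma(G)$ be the least number of crossings in a drawing of $G$ in $\Sigma$. We measure surfaces by their \emph{Euler genus} $\gamma = 2-\chi(\Sigma)$, which is $2g$ for the orientable surface $S_g$ and $g$ for the nonorientable surface $N_g$.

For complete graphs, the two ends of the range of $\gamma$ are understood. By the Map Color Theorem \cite{Ringel}, when $n \geq 8$, we have $\CR_\Sigma(K_n)=0$ if and only if $\gamma \geq (n-3)(n-4)/6$. In the sphere, the crossing number is given by the Harary--Hill formula, whose proof was announced recently \cite{OpenAI}. Between them lie roughly $n^2/6$ values of $\gamma$. We describe a surface in this range by the two integers
\begin{equation}
\delta = \frac{(n-3)(n-4)}{2} - 3\gamma \qquad\text{and}\qquad d = \frac{n^2-9n+16}{2} - 4\gamma.
\label{eq-params}
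\end{equation}

Kainen \cite{Kainen} showed that $\CR_\Sigma(K_n) \geq \delta$, and a drawing with exactly $\delta$ crossings is called a \emph{Kainen drawing}. Sun \cite{Sun} settled a conjecture of Kainen by constructing such drawings in the orientable surface with $0 \leq \delta < 6$, unless $n=9$, and in the nonorientable surface with $0 \leq \delta < 3$, unless $n = 7, 8$. Our main result goes quadratically many surfaces further, well past the point where Kainen's bound ceases to be tight.

\begin{theorem}
There is an $n_0$ such that the following holds for all $n \geq n_0$. Let $\Sigma$ be a closed surface whose Euler genus satisfies
$$\frac{n(n-1)}{10} \leq \gamma \leq \frac{(n-3)(n-4)}{6}.$$
Then $\CR_\Sigma(K_n) = \delta + k(n,d)$, where
$$k(n,d) = \begin{cases}
\left\lceil \max\left\{0,\ \dfrac{6d+n}{7},\ \dfrac{4d}{3}\right\}\right\rceil & \text{if $n$ is even,} \\[3ex]
\left\lceil \max\left\{0,\ \dfrac{4d}{3}\right\}\right\rceil & \text{if $n$ is odd and $d \notin \{-1,1,2,3\}$.}
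\end{cases}$$
When $n$ is odd and $d = -1, 1, 2, 3$, the value of $k(n,d)$ is $1, 3, 4, 5$, respectively.
\label{thm-main}
\end{theorem}

The lower bound in Theorem \ref{thm-main} holds in every surface (Proposition \ref{prop-lower}), so we obtain the full range of Kainen drawings.

\begin{corollary}
For $n \geq n_0$, the graph $K_n$ has a Kainen drawing in $\Sigma$ if and only if $\gamma \leq (n-3)(n-4)/6$ and
\begin{itemize}
\item $n$ is even and $\gamma \geq (3n^2-26n+48)/24$, or
\item $n$ is odd, $\gamma \geq (n^2-9n+16)/8$, and $\gamma \neq (n-3)(n-6)/8$.
\end{itemize}
\label{cor-range}
\end{corollary}

Let $M(g) = \lceil (7+\sqrt{1+48g})/2 \rceil$. Sun \cite{Sun} conjectured that $K_{M(g)}$ has a Kainen drawing in $S_g$ for every $g \neq 2$. This would contain both his theorem for orientable surfaces and the theorem of Jungerman and Ringel \cite{JR} on minimal triangulations. If $n = M(g)$, then $(n-4)(n-5)/6 < 2g \leq (n-3)(n-4)/6$, which is far inside the range of Corollary \ref{cor-range}.

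\begin{corollary}
For all sufficiently large $g$, the graph $K_{M(g)}$ has a Kainen drawing in $S_g$.
\label{cor-sun}
\end{corollary}

Our construction uses asymptotic existence theorems for designs, and we do not compute $n_0$. Sun's conjecture therefore remains open for finitely many $g$.

\section{Euler's formula and the lower bound}\label{sec-lower}

A drawing is \emph{good} if no edge crosses itself, no three edges cross at one point, and any two edges have at most one point in common, which is a common endpoint or a proper crossing. By the usual exchange arguments, the crossing number of a simple graph in any surface is attained by a good drawing.

Fix a good drawing in $\Sigma$ of a simple graph with $n \geq 3$ vertices and $m \geq 1$ edges, and let $X$ be its number of crossings. Put
$$a = n - \chi(\Sigma), \qquad \delta = m-3a, \qquad d = m-4a, \qquad k = X-\delta.$$
For $K_n$, this agrees with (\ref{eq-params}). The crossings cut each crossed edge into two \emph{end segments} and possibly some \emph{middle segments}.

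The \emph{cells} are the components of the complement of the drawing. Let $v(c)$ and $x(c)$ be the numbers of corners of the cell $c$ at vertices and at crossings. Every cell has a corner. A \emph{$(v,x)$-cell} is a cell that is an open disk and has these numbers of corners, and goodness implies that $v+x \geq 3$. All other cells have $\chi(c) \leq 0$. We have $\sum v(c) = 2m$ and $\sum x(c) = 4X$, and Euler's formula gives $\sum \chi(c) = m+X-a$. Hence
\begin{align}
k &= \sum_c \big(v(c) + x(c) - 3\chi(c)\big), \label{eq-first}\\
3k-4d &= \sum_c \big(9v(c) + 7x(c) - 25\chi(c)\big), \label{eq-second}\\
7k-6d &= \sum_c \big(16v(c) + 13x(c) - 45\chi(c)\big). \label{eq-third}
\end{align}
Every term of (\ref{eq-first}) is nonnegative, which gives Kainen's bound $k \geq 0$.

The extremal drawings are built from four kinds of \emph{patches}. For $s = 3,4,5$, an \emph{$s$-patch} is a convex $s$-gon with all of its diagonals. We also call these $T$, $Q$, and $P$. The patch $P^-$ is $P$ with one diagonal deleted. The diagonals in a patch are its \emph{chords}. The \emph{weight} of a corner of a patch is one more than the number of chords at that corner, and the corner is \emph{odd} if its weight is odd.
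$$\begin{array}{l|cccc}
 & T & Q & P & P^- \\ \hline
\text{crossings} & 0 & 1 & 5 & 3 \\
\text{weights, in cyclic order} & 1,1,1 & 2,2,2,2 & 3,3,3,3,3 & 3,2,3,3,2
\end{array}$$
A drawing is \emph{tiled} if its uncrossed edges cut it into patches. The degree of a vertex is then the sum of the weights of its corners. If there are $t$, $q$, $p$, $p'$ copies of $T$, $Q$, $P$, $P^-$, then
\begin{equation}
2m = 3t+8q+15p+13p' \qquad\text{and}\qquad 2a = t+2q+3p+3p'.
\label{eq-counts}
\end{equation}
Since $X = q+5p+3p'$, it follows that
\begin{equation}
\delta = q+3p+2p', \qquad k = 2p+p', \qquad 2d = 3p+p'-t, \qquad 3k-4d = 2t+p'.
\label{eq-tiled}
\end{equation}

\begin{lemma}
If the graph has $o$ vertices of odd degree, then $3k \geq 4d$ and $7k \geq 6d+o$. Furthermore, if $3k-4d \leq 2$ and no edge has more than two crossings, then the drawing is tiled.
\label{lem-discharge}
\end{lemma}
\begin{proof}
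Deleting an edge with at least three crossings lowers $k$ by at least 2 and $d$ by 1, and changes $o$ by at most 2. It therefore lowers both $3k-4d$ and $7k-6d-o$ by at least 2. So we may assume that no edge has more than two crossings.

Call the $(1,2)$-cells \emph{wedges}, the $(0,x)$-cells \emph{inner}, and all other cells \emph{outer}. A wedge has one middle segment among its sides, and the two edges crossing the ends of that segment share an endpoint. We make three observations.
\begin{enumerate}
\item[(a)] Two wedges cannot share a middle segment, as two edges would then share both endpoints.
\item[(b)] All sides of an inner cell are middle segments. Hence, in the cell across any one of them, that side lies between two end segments. In particular, that cell is not inner.
\item[(c)] A $(0,3)$-cell borders no wedge, because its three edges cross pairwise. A $(0,4)$-cell cannot border wedges on two opposite sides, for the same reason as in (a).
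\end{enumerate}

Give each cell a charge equal to its term in (\ref{eq-second}), and let $\theta = 2$. Each outer cell sends $\theta$ across each of its sides that is a middle segment. Each inner cell sends $\theta$ across each side that it shares with a wedge. For the second inequality, use (\ref{eq-third}) and $\theta = 4$, and in addition let every cell other than a $(2,1)$-cell pay 1 to the vertex at each of its vertex corners.

By (a), each wedge receives exactly $\theta$. By (b), a $(0,x)$-cell with $j$ sides on wedges gains $\theta(x-2j)$. An outer cell has at most $x$ middle segments among its sides, and at most $x-1$ if it is a disk with $x \geq 1$. Using (c), we obtain the following lower bounds on the final charges.
$$\begin{array}{l|cc}
\text{cell} & \text{from (\ref{eq-second})} & \text{from (\ref{eq-third})} \\ \hline
\text{wedge or $(2,1)$-cell} & 0 & 0 \\
\text{$(0,3)$-cell} & 2 & 6 \\
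\text{$(0,4)$-cell} & 3 & 7 \\
\text{$(0,x)$-cell, $x \geq 5$} & 5x-25+4(x-j) & 9x-45 \\
\text{$(v,0)$-cell} & 9v-25 & 15v-45 \\
\text{any other disk} & 9v+5x-23 & 15v+9x-41 \\
\text{not a disk} & 9v+5x & 15v+9x
\end{array}$$
All of these are nonnegative, so $3k \geq 4d$. If every corner at a vertex belongs to a $(2,1)$-cell, then crossed and uncrossed edges alternate around it, and its degree is even. Thus each vertex of odd degree is paid at least 1, and $7k-6d \geq o$.

Now suppose that $3k-4d \leq 2$. By the first column, every cell is a wedge, a $(2,1)$-, $(3,0)$-, $(1,3)$-, or $(0,3)$-cell, or a $(0,5)$-cell surrounded by five wedges. No outer cell in this list has a middle segment between two end segments, so (b) and (c) exclude the $(0,3)$-cell. Across each of its two middle segments, a $(1,3)$-cell must meet a wedge: an inner cell is excluded by (b), and an outer cell would raise its charge to at least 3. Finally, a corner at a crossing that lies between two end segments belongs to a cell with $v \geq 2$ and $x \geq 1$, hence to a $(2,1)$-cell.

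It follows that each $(0,5)$-cell, with its five wedges and five $(2,1)$-cells, forms a copy of $P$. Each $(1,3)$-cell, with its two wedges and five $(2,1)$-cells, forms a copy of $P^-$. In both cases the five vertices are distinct, because any two of them are among the four endpoints of a pair of crossing edges. By (a), these patches contain all of the middle segments. Every other crossing is surrounded by four $(2,1)$-cells, which form a copy of $Q$, and the remaining cells are copies of $T$.
\end{proof}

\begin{proposition}
For every $n \geq 4$ and every closed surface $\Sigma$, we have $\CR_\Sigma(K_n) \geq \delta + k(n,d)$.
\label{prop-lower}
\end{proposition}
\begin{proof}
By Lemma \ref{lem-discharge}, only the four exceptional cases remain. Let $n$ be odd, so that all degrees are even. We must rule out $(d,k) = (-1,0)$, and $k = d+1$ for $d = 1,2,3$. We first show that in each case, the drawing is tiled and $t+p+p' = 2$.

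If $(d,k) = (-1,0)$, then no edge has two crossings, since deleting it would make $k$ negative. By (\ref{eq-first}), every cell is then a $(3,0)$- or $(2,1)$-cell. The drawing is tiled by copies of $T$ and $Q$, and $t = 2$ by (\ref{eq-tiled}).

In the other cases, $3k-4d = 3-d \leq 2$. Suppose that some edge has at least three crossings. Deleting it lowers $3k-4d$ by at least 2, so $d = 1$, and the new drawing has $k = d = 0$. No further deletion of this kind is possible, so the new drawing is tiled, and by (\ref{eq-tiled}) all of its patches are copies of $Q$. This is absurd, as it has two vertices of odd degree. Hence the original drawing is tiled, and (\ref{eq-tiled}) gives $3(t+p+p') = 2d + 2(3-d) = 6$.

Thus exactly two patches have odd corners. As all degrees are even, their odd corners lie on the same set of vertices. In every patch the odd corners are pairwise adjacent, and in $P$ and $P^-$, two of them are joined by a chord. A chord lies in only one patch, so the two patches are triangles with the same three sides. This forces $n = 3$.
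\end{proof}

For example, $K_7$ in the sphere has $\delta = 6$ and $d = 1$. This is an exceptional case, and Proposition \ref{prop-lower} gives the true value 9.

\section{Related work}

Apart from the results quoted in the introduction, exact values of $\CR_\Sigma(K_n)$ are known mainly for small $n$; see Guy, Jenkyns, and Schaer \cite{GJS} for the torus. Sun \cite{Sun} checked his conjecture by computer for $g \leq 17$. Drawings of complete graphs with at most one crossing on each edge were constructed by Korzhik \cite{Korzhik94, Korzhik98} in his work on the 1-chromatic number. For surfaces whose genus is small compared with the number of edges, Hubard, de Mesmay, and Parlier \cite{HMP} determined the crossing numbers of dense graphs up to a constant factor.

In the sphere, the inequality $3k \geq 4d$ is the bound $X \geq \frac{7}{3}m - \frac{25}{3}(n-2)$ of Pach, Radoi\v{c}i\'c, Tardos, and T\'oth \cite{PRTT}, and its tight examples are made of the patches $Q$ and $P$. Discharging among the cells of a drawing is an established method; see Ackerman and Tardos \cite{AT}, Kaufmann \emph{et al.} \cite{Density}, and B\"ungener and Kaufmann \cite{BK}. What we needed beyond the planar bound was its extension to all surfaces, the inequality involving odd degrees, and the cases of near equality.

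Hypergraph matchings give embeddings of dense graphs whose genus is asymptotically minimum, as in R\"odl and Thomas \cite{RT} and Jing and Mohar \cite{JM}. For exact results, we use the decomposition theorems of Wilson \cite{Wilson} and Keevash \cite{Keevash2, Keevash}. Our switches are built from trades, a standard notion in design theory that has also been used to modify triangular embeddings \cite{Trades}.

\section{Optimal drawings of $K_n$}\label{sec-upper}

In this section, $n$ is large, $m = \binom{n}{2}$, and $\Sigma$ is an orientable surface in the range of Theorem~\ref{thm-main}. We construct a tiled drawing with $\delta + k(n,d)$ crossings. Orientability of $\Sigma$ is used only in the last paragraph.

\subsection{Complexes}

Orient the boundary of each patch, so that its sides become arcs. A \emph{complex} is a finite set of patches whose corners are labeled by vertices, distinct within each patch, subject to one rule. If two vertices are joined in more than one patch, then they are joined in exactly two, by sides with opposite directions. The \emph{graph} of the complex consists of all joined pairs. An arc $y \to v$ is \emph{vacant} if $v \to y$ is a side of some patch and $y \to v$ is not.

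The \emph{link} of a vertex $v$ is the digraph with an arc from $x$ to $y$ for each corner $x \to v \to y$ of a patch. It is a disjoint union of directed cycles and directed paths, and we call the paths \emph{fans}. A fan from $x$ to $y$ has the vacant arc $v \to x$ at its start and the vacant arc $y \to v$ at its end. If $\varphi(v)$ is the number of fans at $v$, and $w(v)$ is the total weight of the corners at $v$, then $\varphi(v)$ vacant arcs enter $v$, the same number leave it, and
\begin{equation}
\deg(v) = w(v) + \varphi(v).
\label{eq-degree}
\end{equation}
A complex is \emph{open} if no link contains a cycle. If instead every link is a single cycle, then gluing the patches gives a tiled drawing in a closed orientable surface.

\subsection{General approach}

We begin by deciding how many patches of each kind to use.

\begin{lemma}
There are nonnegative integers $t,q,p,p'$ with $p' \leq 4$ that satisfy (\ref{eq-counts}) and (\ref{eq-tiled}) for $k = k(n,d)$. If $k > 0$, then $q \geq n$. If $n$ is even, then these patches have at least $n$ odd corners.
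\label{lem-numbers}
\end{lemma}
\begin{proof}
In the exceptional cases $d = -1,1,2,3$ with $n$ odd, take
\begin{equation}
(t,p,p') = (3,0,1),\ (1,0,3),\ (0,0,4),\ (0,1,3),
\label{eq-exceptions}
\end{equation}
respectively. Otherwise, take $p = \lfloor k/2 \rfloor$, $p' = k-2p$, and $t = 3p+p'-2d$. Then $2t = 3k-4d-p' \geq -1$, so $t \geq 0$. In all cases, put $q = \delta-3p-2p'$. Now (\ref{eq-tiled}) holds, and (\ref{eq-counts}) follows from $a = \delta-d$ and $m = 3a+\delta$.

If $k = 0$, then $q = \delta \geq 0$. If $k > 0$, then $d > -n/6$, and so $t+p' \leq 3k-4d \leq 2n/3+7$. On the other hand, $t+q+p' = 5a-m \geq 5n-10$, because $5\gamma \geq m$. Thus $q \geq n$.

The number of odd corners is $3t+5p+3p' = 7k-6d-p'$, which is even. When $n$ is even, it is at least $n-1$, and hence at least $n$.
\end{proof}

Fix $s \in \{3,4,5\}$ so that the $s$-patches have the largest total weight. They account for at least $1/3-o(1)$ of the total weight $2m$.

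Decomposition theorems can cover $K_n$ with patches, but they give no control over the number of cycles in a link. We therefore plant many \emph{switches}, each of which can later be flipped to merge two cycles. We connect their fans in advance, so that however the complex is completed, the switches suffice to merge all of the cycles. This is done in a random way, so that the uncovered part of $K_n$ can still be decomposed.

We use two known results.

\begin{theorem}[Wilson \cite{Wilson}]
If a simple graph $F$ has $e \geq 1$ edges, then $K_r$ decomposes into copies of $F$ for all sufficiently large $r \equiv 1 \pmod{2e}$.
\label{thm-wilson}
\end{theorem}

In a \emph{mixed graph}, each pair of vertices is joined by one arc, by one undirected edge, or not at all. For disjoint vertex sets $U^+, U^-, U^0$, let $N(U^+,U^-,U^0)$ be the set of vertices that receive an arc from every vertex of $U^+$, send an arc to every vertex of $U^-$, and are joined by an edge to every vertex of $U^0$.

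\begin{theorem}[Keevash \cite{Keevash}]
Let $\cH$ be a family of mixed graphs on $\{1,\dotsc,\ell\}$ in which both arcs and edges occur. There is an $h$ such that for every $\omega > 0$, there is a $\xi > 0$ with the following property. A mixed graph $J$ on $n$ vertices, where $n$ is sufficiently large, decomposes into copies of members of $\cH$ if these conditions hold.
\begin{enumerate}
\item[(K1)] The vector (number of arcs, number of edges) of $J$ is an integer combination of the corresponding vectors of members of $\cH$. The vector (indegree, outdegree, undirected degree) of each vertex of $J$ is an integer combination of those of vertices of members of $\cH$.
\item[(K2)] The embeddings of members of $\cH$ into $J$ can be given values between $\omega n^{2-\ell}$ and $\omega^{-1}n^{2-\ell}$, so that the total value on each arc and each edge of $J$ is within $\xi$ of 1.
\item[(K3)] $|N(U^+,U^-,U^0)| \geq \omega n$ whenever $|U^+ \cup U^- \cup U^0| \leq h$.
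\end{enumerate}
\label{thm-keevash}
\end{theorem}

This is Theorem 7.4 of \cite{Keevash} with uniformity 2, one vertex class, and two colors, one directed and one undirected. Conditions (K1) and (K2) are its divisibility and regularity hypotheses. Condition (K3) implies its extendability hypothesis, after adjusting $h$ and $\omega$, by embedding one vertex at a time. Keevash and Staden \cite[Section 3]{KS} work through a similar special case.

\subsection{Joins and switches}

A \emph{site} is a path $y \to v \to x$ of two vacant arcs. Its vertices are distinct, and at $v$, it consists of the end of a fan $F$ and the start of a fan $F'$. We have two ways of adding $s$-patches so that $F$ is \emph{joined} to $F'$ in the link of $v$.

A \emph{simple join} adds two $s$-patches $(y,v,w,\dotsc)$ and $(w,v,x,\dotsc)$, where $w$ and all unnamed vertices are new. Besides joining $F$ to $F'$, it lengthens one fan at each of $x$ and $y$, and creates a fan at each new vertex.

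A \emph{quadruple join} applies to four vertex-disjoint sites $y_i \to v_i \to x_i$, where the complex has no edge between two different sites. Add the octagons
$$(y_1, v_1, v_2, x_2, y_3, v_3, v_4, x_4) \qquad\text{and}\qquad (y_2, v_2, v_1, x_1, y_4, v_4, v_3, x_3),$$
each cut into $6/(s-2)$ $s$-patches by diagonals from its first vertex. Apart from the eight vacant arcs, all of their edges run between different sites. The two octagons have only the sides $v_1v_2$ and $v_3v_4$ in common, so the result is a complex. This operation joins the fans at all four sites, lengthens one fan at each $x_i$ and $y_i$, and adds at most 54 edges. It creates no new fans, so the number of vacant arcs at a vertex does not increase.

A \emph{port} is a pair of fans at one vertex. To \emph{flip} a port whose fans run from $x$ to $y$ and from $x'$ to $y'$ is to replace them with paths from $x$ to $y'$ and from $x'$ to $y$. Within a link that consists of cycles, a flip merges two cycles if the two fans lie on different cycles, and splits a cycle in two otherwise.

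A \emph{switch} is an open complex $\cS$ of $s$-patches with two disjoint ports, together with a second open complex $\cS'$ of $s$-patches that has the same graph and the same vacant arcs. We require that the fans of $\cS'$ have the same starts and ends as those of $\cS$, except that both ports are flipped. In any complex containing $\cS$, we may \emph{flip the switch} by substituting $\cS'$ for $\cS$. By (\ref{eq-degree}), this preserves the number of patches.

\begin{lemma}
There is a switch whose ports are at the same vertex, and a switch whose ports are at two distinct nonadjacent vertices.
\label{lem-switch}
\end{lemma}
\begin{proof}
Let $Z$ consist of $u$, $u'$, and vertices $z_{i,j}$ for $i \in \Z_{s-1}$ and $1 \leq j \leq s-1$. Any two of the sequences
$$L_i = (z_{i,1}, z_{i,2}, \dotsc, z_{i,s-1}) \qquad\text{and}\qquad L'_i = (z_{i+1,1}, z_{i+2,2}, \dotsc, z_{i+s-1,s-1})$$
share at most one vertex. Let $\cT$ consist of the $s$-patches $(u,L_i)$ and $(u',L'_i)$, and let $\cT'$ consist of the $s$-patches $(u',L_i)$ and $(u,L'_i)$. In each of these complexes the patches are edge-disjoint, and the two have the same sides and chords.

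At a vertex $z \in Z$, number the fans of $\cT$, with the $i$th running from $x_i$ to $y_i$. The fans of $\cT'$ then run from $x_i$ to $y_{\pi_z(i)}$ for some permutation $\pi_z$. At $z^* = z_{0,1}$ there are two fans, starting at $u$ and $u'$, and $\pi_{z^*}$ is the transposition.

We now cancel all but two of these permutations. Take a copy $\cT_b$ of $\cT$ for each node $b$ of the cube $\{0,1\}^Z$, and set aside one edge of the cube in direction $z^*$. For every other edge $bb'$, say in direction $z$, identify the copies of $z$ in $\cT_b$ and $\cT_{b'}$. For the edge set aside, make this identification to obtain the first kind of switch, and omit it to obtain the second. Two copies of $\cT$ share at most one vertex, so their union is an open complex.

For each edge $bb'$ that was not set aside, in direction $z$, choose a permutation $\tau$ with $\pi_z \tau \pi_z = \tau$. This is possible because $\pi_z$ is conjugate to its inverse. At the identified vertex, use simple joins to join the $i$th fan of $\cT_b$ to the $\tau(i)$th fan of $\cT_{b'}$, for every $i$. Call the result $\cS$, and let $\cS'$ be obtained by replacing every copy of $\cT$ with $\cT'$.

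At each such vertex, all joins lead from $\cT_b$ to $\cT_{b'}$, so both complexes are open. The fan that starts at $x_i$ in $\cT_b$ leaves $\cT_{b'}$ at $y_{\tau(i)}$ in $\cS$, and at $y_{\pi_z\tau\pi_z(i)} = y_{\tau(i)}$ in $\cS'$. The only remaining changes are the two transpositions belonging to the edge set aside, and these are the ports.
\end{proof}

Call the first kind a \emph{working switch}. One of its ports is designated a \emph{working port}, and the other a \emph{parity port}. Call the second kind a \emph{parity switch}; both of its ports are parity ports.

\subsection{Schedules and blocks}

Each complex below is obtained by adding patches to an edge-disjoint union of switches and other open complexes. The fans of that union are called \emph{original}. A \emph{schedule} consists of three ordered lists at each vertex: the working ports $(A_1,B_1), (A_2,B_2), \dotsc$, the parity ports $(C_1,D_1), (C_2,D_2), \dotsc$, and the remaining original fans $E_1, E_2, \dotsc$. Its \emph{requests} are the pairs
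$$(B_i, A_{i+1}), \qquad (C_i, C_{i+1}), \qquad (D_i, D_{i+1}), \qquad (E_i, E_{i+1}).$$
When all three lists are nonempty, the \emph{closing requests} are
$$(C_{\mathrm{last}}, D_1), \qquad (D_{\mathrm{last}}, E_1), \qquad (E_{\mathrm{last}}, A_1).$$

A request $(F,F')$ is \emph{fulfilled} if $F'$ is the next original fan after $F$ in the link. No fan is the first member of two requests, or the second member of two. We will never join $F$ to another fan, or another fan to $F'$. Thus an unfulfilled request always has a site, formed by the current end of $F$ and the current start of $F'$, after any lengthening.

\begin{lemma}
Let a complex on the vertices $v_1, \dotsc, v_n$ have no vacant arcs. Suppose that all lists are nonempty, all requests and closing requests are fulfilled, and every cycle of every link contains an original fan. Suppose also that for each $i < n$, there is a parity switch with ports at $v_i$ and $v_{i+1}$. Then some switches can be flipped so that the links of $v_1, \dotsc, v_{n-1}$ are single cycles, and the link of $v_n$ has at most two cycles.
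\label{lem-merge}
\end{lemma}
\begin{proof}
Fix a vertex. All of its fans $C_i$, $D_i$, $E_i$ lie on the same cycle as $A_1$, so every cycle of its link contains some $A_i$ or $B_i$. Form a graph whose nodes are these cycles, with an edge for each working port between the cycles containing its two fans. This graph is connected, because $B_i$ and $A_{i+1}$ lie on the same cycle. Flipping the working ports in a spanning tree would merge all of the cycles. Flip the corresponding working switches, at every vertex.

Next, for $i = 1, \dotsc, n-1$ in turn, flip the parity switch between $v_i$ and $v_{i+1}$ if an odd number of the parity ports at $v_i$ have been flipped so far.

At any vertex, the parity ports lie in the same order along the two paths $C_1 C_2 \dotsm$ and $D_1 D_2 \dotsm$, and these paths contain no other original fans. Flipping an even number of them exchanges some portions of the two paths but preserves the start and end of each. So the links of $v_1, \dotsc, v_{n-1}$ are single cycles, and the link of $v_n$ is at most one flip away from a single cycle.
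\end{proof}

Almost all requests will be fulfilled inside complexes of bounded size.

\begin{lemma}
There is a constant $K \geq 1$ such that for every $\eta > 0$, there are an integer $r \geq 1/\eta$ and complexes $\cB_3, \cB_4, \cB_5, \cB_*$ with graph $K_r$, called \emph{blocks}, each with a schedule, that have the following properties.
\begin{enumerate}
\item[(B1)] $\cB_i$ consists of $i$-patches and $\cB_*$ consists of $s$-patches. They are obtained from edge-disjoint unions of $i$-patches and of working switches, respectively, by quadruple joins at the sites of requests.
\item[(B2)] Every weight $w(v)$ is divisible by 6.
\item[(B3)] Each block has at most $\eta\binom{r}{2}$ unfulfilled requests.
\item[(B4)] Each $\cB_i$ has at most $\eta\binom{r}{2}$ vacant arcs, and $\cB_*$ has $\beta\binom{r}{2}$ vacant arcs, where $\beta \geq 1/K$.
\end{enumerate}
\label{lem-blocks}
\end{lemma}
\begin{proof}
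Let $\cC$ be a complex on $\{1,\dotsc,c\}$, let $R$ be a positive integer, and let $N > \max\{c,R\}$ be prime. Define $\cC(R,N)$ to be the union of $RN$ copies of $\cC$, indexed by $0 \leq i < R$ and $j \in \Z_N$, where copy $(i,j)$ places the vertex $v$ at $(v, j+iv) \in \{1,\dotsc,c\} \times \Z_N$. Two copies share at most one vertex. Each of the $cN$ vertices lies in exactly $R$ copies, and plays the same role in all of them.

Let $\cC$ be a single $i$-patch or a working switch. Take $R$ large in terms of $\eta$, and $N$ large in terms of $R$. Give $\cC(R,N)$ any schedule, and perform quadruple joins at the sites of requests for as long as possible, using patches of the same kind as in $\cC$. Call the result $\cP$.

Throughout the process there are $O(RN)$ edges, and each vertex meets $O(R)$ vacant arcs, where the constants depend only on $\cC$. An arc lies in the sites of at most two requests. Thus only $O(R^3N)$ pairs of requests have sites that meet or are joined by an edge. If at least $N$ requests remained, four of them chosen at random would include no such pair with positive probability, and the process could continue. So fewer than $N$ requests remain in $\cP$.

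The complex $\cP$ has between $RN$ and $KRN$ edges, for a constant $K$ that does not depend on $R$ or $N$. If $\cC$ is a patch, then $\cP$ has at most $cN+N$ fans. If $\cC$ is a working switch, then $\cP$ has at least $RN$ fans, since the end of a fan $A_i$ is never joined.

In $\cP(6,N')$, where $N'$ is a large prime, all weights are divisible by 6. By Theorem \ref{thm-wilson}, one large $K_r$ decomposes into copies of the graph of $\cP(6,N')$, for each of the four choices of $\cC$. This gives the blocks, each an edge-disjoint union of copies of $\cP$. Schedule a block by concatenating the lists of these copies, which adds at most $4cN$ requests for each copy. Properties (B3) and (B4) follow when $R \geq (4c+1)/\eta$.
\end{proof}

\subsection{The construction}

Let $H_1$ be an $s$-patch, and let $H_2$ consist of two $s$-patches that share one side. Regard them as mixed graphs, with the boundary sides as arcs and all other edges undirected, and pad $H_1$ with isolated vertices so that both have $\ell = 2s-2$ vertices. Their numbers of arcs and edges are
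\begin{equation}
\big(s,\ s(s-3)/2\big) \qquad\text{and}\qquad \big(2s-2,\ s(s-3)+1\big).
\label{eq-caps}
\end{equation}
Together they have $3s-2$ arcs and $\lambda(3s-2)$ edges, where $0 < \lambda < 2$. Let $\rho = 1/(10K)$, and let $h \geq 11$ be valid in Theorem \ref{thm-keevash} for $\cH = \{H_1,H_2\}$. Choose $\eta$ sufficiently small in terms of these constants, take the blocks of Lemma \ref{lem-blocks}, and then let $n$ be sufficiently large. The constants in terms such as $O(\eta n)$ and $O(\sqrt{\eta})$ do not depend on $\eta$ or $r$. The word ``bounded'' means bounded independently of $n$.

\medskip\noindent\textbf{Step 1: the degree conditions.}
Write $(n_3,n_4,n_5) = (t,q,p)$, and let $f_i$ be the number of patches in $\cB_i$. For each $i \neq s$, we will use
$$b_i = \max\{0, \lfloor (n_i-n)/f_i \rfloor\}$$
copies of $\cB_i$. The other $n_i - b_if_i$ $i$-patches, for $i \neq s$, and the copies of $P^-$, are called \emph{spare}. If $n_i < n$, then all of the $i$-patches are spare, and otherwise between $n$ and $2n$ of them are.

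\begin{lemma}
The spare patches can be arranged in an open complex of bounded maximum degree on the vertices of $K_n$, so that $w(v) \equiv n-1 \pmod{s-2}$ for every vertex $v$.
\label{lem-spare}
\end{lemma}
\begin{proof}
We begin with a way of placing patches. Suppose that $O(n)$ patches have at least $n$ marked corners and a bounded number of unmarked ones. Let $\mu_v \geq 0$ be bounded integers whose sum is the number of marked corners. We claim that the patches can be placed edge-disjointly, avoiding any given graph of bounded degree, with exactly $\mu_v$ marked corners at each vertex $v$.

Assign the marked corners arbitrarily with these multiplicities. The graph of all pairs in use has bounded degree, so for each marked corner there is another whose vertex is at distance at least 5 from its own. If a patch contains a vertex twice, exchange one of these corners with such a distant corner, which lowers the number of repeated vertices. Once there are none, the same exchange lowers the number of repeated pairs, because all pairs that it creates are new and distinct. Finally, put the unmarked corners on distant vertices. This proves the claim.

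By (\ref{eq-counts}) and (B2), the total weight of the spare patches is congruent to $n(n-1)$ modulo $s-2$. When $s = 3$, there is no condition, and we place them greedily.

Let $s = 5$. Then $p > 0$, so by Lemma \ref{lem-numbers}, there are at least $n$ spare copies of $Q$. Place the other spare patches greedily, and mark all corners of the copies of $Q$. These have weight 2, so the condition prescribes each $\mu_v$ modulo 3. The least nonnegative residues sum to at most $2n$, and their sum is congruent modulo 3 to the number of marked corners. Increase them evenly by multiples of 3, and apply the claim.

Let $s = 4$, and mark the odd corners, of which there is an even number. If there are at least $n$, choose bounded $\mu_v \equiv n-1 \pmod 2$ in the same way and apply the claim. Otherwise all copies of $T$, $P$, and $P^-$ are spare, and $n$ is odd by Lemma \ref{lem-numbers}. It then suffices to identify the odd corners in pairs, and to give each even corner its own vertex. This uses fewer than $n$ vertices, and is done as follows.
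\begin{itemize}
\item If $d \leq 2$, then $p = 0$, each patch has three odd corners, and the number of patches is zero or an even number at least 4. Take a simple cubic graph whose nodes are the patches, and identify two odd corners for each of its edges.
\item If $d = 3$, then by (\ref{eq-exceptions}), there are one $P$ and three copies of $P^-$. Use $(1,2,3,4,5)$ for $P$, and $(6,*,2,1,*)$, $(7,*,4,3,*)$, and $(5,*,6,7,*)$ for the others, where the stars are the even corners.
\item If $d \geq 4$, then $p \geq 3$ and $2t+p' = 3k-4d \leq 2$. As $p' \leq 1$, we have $t+p' \leq 1$, and also $t+p' \equiv p \pmod 2$. Form a ring of pentagons $(x_i, y_i, y_{i+1}, x_{i+1}, z_i)$, for $i \in \Z_p$. If $p = 2j$, identify $z_i$ with $z_{i+j}$ for $1 \leq i \leq j$. If $p = 2j+1$, do so for $1 \leq i < j$, and put the odd corners of the one remaining patch on $z_j$, $z_{2j}$, and $z_{2j+1}$.
\end{itemize}
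In each case, two patches meet in at most a vertex or an oppositely directed side, and every vertex has at most two corners. The result is therefore an open complex.
\end{proof}

Order the vertices as $v_1, \dotsc, v_n$, and for each $i < n$, add an edge-disjoint parity switch with ports at $v_i$ and $v_{i+1}$. Since these two vertices are nonadjacent within the switch, we can choose its other vertices greedily among those of low degree, keeping the maximum degree bounded. Call the resulting open complex $\cX$. Its fans are original. Every patch added from now on is an $s$-patch or part of a block, so the congruence in Lemma \ref{lem-spare} persists.

\medskip\noindent\textbf{Step 2: the blocks.}
By Theorem \ref{thm-wilson}, some $K_{n'}$ with $n \leq n' \leq n+r^2$ decomposes into copies of $K_r$. Discard the cliques that contain one of the $n'-n$ extra vertices or an edge of $\cX$. The remaining $L$ cliques cover all but a bounded number of the pairs at each vertex.

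Uniformly at random, select $b_i$ of the cliques to carry $\cB_i$ for each $i \neq s$, select $\lfloor \rho L/\beta \rfloor$ to carry $\cB_*$, and select $\lfloor \lambda\rho L \rfloor$ to stay empty. All other cliques carry $\cB_s$. By the choice of $s$, the prescribed numbers sum to at most $(2/3+1/10+1/5+o(1))L < L$, so this is possible. Place each block on its clique by an independent, uniformly random bijection. All of the required patches other than $s$-patches have now been placed.

Concatenate the lists of $\cX$ and of the blocks into one schedule, and from now on include the closing requests among the requests. Let $J$ denote the mixed graph formed by the vacant arcs and the unused pairs. We claim that with positive probability, the following hold.
\begin{enumerate}
\item[(R1)] All three lists are nonempty at every vertex.
\item[(R2)] Each vertex lies in the sites of $O(\eta n)$ unfulfilled requests.
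\item[(R3)] Whenever $|U^+ \cup U^- \cup U^0| \leq h$,
$$|N(U^+,U^-,U^0)| = \Big( (\rho/2)^{|U^+|+|U^-|} (\lambda\rho)^{|U^0|} + O(\sqrt{\eta}) \Big)\, n.$$
\end{enumerate}

Suppose first that the cliques receive their types independently, with probabilities proportional to the prescribed numbers. The expected length of each list is linear in $n$.

For (R2), an arc of a block can lie in the site of an unfulfilled request only if it already did so within the block, or if it starts or ends a fan in the first or last entry of one of the block's lists. By (B3), each block has $O(\eta r^2 + r) = O(\eta r^2)$ such arcs. The expected number of them at a given vertex is therefore $O(\eta n)$.

For (R3), by (B4), an ordered pair within a clique is a vacant arc with probability $\rho/2+O(\eta)$, and is unused with probability $\lambda\rho+o(1)$. All but a bounded number of vertices are joined to the members of $U^+ \cup U^- \cup U^0$ through distinct cliques. This gives the stated expectation.

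Each of these polynomially many quantities depends on at most $hn$ cliques, and each clique changes it by a bounded amount. By the bounded differences inequality, the probability that any of (R1)--(R3) fails is exponentially small in $n$. The prescribed numbers are the most likely outcome of the multinomial distribution, so they occur with probability at least $(L+1)^{-5}$. Conditioning on this outcome proves the claim.

\medskip\noindent\textbf{Step 3: the remaining requests.}
Call a vacant arc \emph{reserved} if it lies in the site of an unfulfilled request. We fulfill these $O(\eta n^2)$ requests one at a time. Given the site of one of them, choose three more sites made of unreserved arcs, so that the four sites are vertex-disjoint and all pairs between different sites are unused. Then perform a quadruple join. The three additional joins conflict with no request.

Choose the nine additional vertices one by one, avoiding those that have already been chosen $\sqrt{\eta}\,n$ times. At most $O(\sqrt{\eta}\,n)$ vertices are excluded in this way. A join changes the site of another request only by lengthening one of its fans, and the new outer vertex of that site is then one of the nine chosen vertices. Each choice of a vertex puts it into at most one new site. By (R2), every vertex thus takes part in $O(\sqrt{\eta}\,n)$ joins and meets $O(\sqrt{\eta}\,n)$ reserved arcs.

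Consequently, $J$ changes in only $O(\sqrt{\eta}\,n)$ pairs at each vertex, and (R3) remains true throughout, with a larger constant. Each chosen vertex needs at most 11 prescribed adjacencies in $J$. As $\eta$ is small, (R3) always supplies a choice.

\medskip\noindent\textbf{Step 4: completing the complex.}
We apply Theorem \ref{thm-keevash} to $J$ and $\cH = \{H_1,H_2\}$.

By (\ref{eq-degree}), the degree vector of $v$ in $J$ is $(\varphi(v),\, \varphi(v),\, n-1-w(v)-\varphi(v))$. The degree vectors in $H_2$ are $(1,1,s-3)$ and $(1,1,2s-5)$. Since $s-2$ divides $n-1-w(v)$, the first vector is an integer combination of the other two.

Let $J$ have $e_1$ arcs and $e_2$ edges. Summing over the vertices gives $e_1+2e_2 = 2m - \sum_v w(v)$. All patches other than $s$-patches have been placed, and an $s$-patch has total weight $s(s-2)$. By (\ref{eq-counts}), we therefore have $e_1+2e_2 = s(s-2)f$ for some integer $f$. Then $y = (sf-e_1)/2$ is an integer, and $(e_1,e_2)$ is the combination of the vectors in (\ref{eq-caps}) with coefficients $f-2y$ and $y$. This proves (K1).

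If $H \in \cH$ has $i$ arcs and $j$ edges, put $\pi_H = (\rho/2)^i(\lambda\rho)^j$. By (R3), up to a factor of $1+O(\sqrt{\eta})$, the number of embeddings of $H$ that use a given arc is $2i\pi_H n^{\ell-2}/\rho$, and the number that use a given edge is $2j\pi_H n^{\ell-2}/(\lambda\rho)$. Give each embedding of $H$ the value
$$\frac{\rho\, n^{2-\ell}}{2(3s-2)\pi_H}.$$
By the definition of $\lambda$, every arc and every edge receives a total of $1+O(\sqrt{\eta})$. These values satisfy the bounds in (K2), and (K3) holds, for an $\omega$ that does not depend on $\eta$. So $\xi$ does not depend on $\eta$ either, and (K2) holds because $\eta$ is small.

Add the patches of the resulting decomposition. The complex now has graph $K_n$ and no vacant arcs. Its total weight is $2m$, so by (\ref{eq-counts}), the number of $s$-patches is also the one chosen in Lemma \ref{lem-numbers}.

\medskip\noindent\textbf{Step 5: the surface.}
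Quadruple joins and copies of $H_1$ and $H_2$ only lengthen or join existing fans, so every cycle of every link contains an original fan. Apply Lemma \ref{lem-merge}, and let $1+\varepsilon$ be the resulting number of cycles in the link of $v_n$, where $\varepsilon \in \{0,1\}$.

Gluing the patches along their sides gives a closed orientable surface, in which $v_n$ appears $1+\varepsilon$ times. By (\ref{eq-counts}), its Euler characteristic is
$$n+\varepsilon - \frac{t+2q+3p+3p'}{2} = n+\varepsilon-a = \chi(\Sigma)+\varepsilon.$$
Both this number and $\chi(\Sigma)$ are even, so $\varepsilon = 0$. We thus have a drawing of $K_n$ in a connected surface homeomorphic to $\Sigma$, with $q+5p+3p' = \delta+k(n,d)$ crossings. Together with Proposition \ref{prop-lower}, this proves Theorem \ref{thm-main} for orientable surfaces. \qed

\section{Nonorientable analogues}

Proposition \ref{prop-lower} and Lemma \ref{lem-numbers} apply to all surfaces, so it remains to insert crosscaps into the construction.

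Cut each of three octagons into $s$-patches, and glue them in a ring along opposite sides, with a half twist. The result is a M\"obius band. Its graph is simple, and its boundary is a cycle through all 18 of its vertices. Orient this cycle, and treat the band as a single patch whose chords are all of its interior edges. The weight of each of its corners is the sum of the weights of the $s$-patch corners there, so the band counts toward all weights exactly as its $s$-patches do.

Let $\Sigma$ be nonorientable, and let $j \in \{1,2\}$ have the same parity as $\chi(\Sigma)$. Add $j$ edge-disjoint copies of the band to $\cX$ in Step 1, and carry out the rest of Section \ref{sec-upper} unchanged. In Step 5, we obtain a nonorientable surface of Euler characteristic $\chi(\Sigma)+\varepsilon$. Replacing each band with a disk gives an orientable surface of Euler characteristic $\chi(\Sigma)+\varepsilon+j$. This number is even, so $\varepsilon = 0$ again, and the drawing lies in $\Sigma$. This completes the proof of Theorem \ref{thm-main}. \qed

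\section{Conclusion}

For large $n$, we determined the crossing number of $K_n$ in every surface of Euler genus at least $n(n-1)/10$. Kainen's bound is attained down to Euler genus about $n^2/8$. Below that point, each unit of Euler genus is worth $25/3$ crossings on average, instead of 3.

Some restriction on $n$ is necessary, as $K_9$ in $S_2$ shows, but our method gives no reasonable value for $n_0$. Closing the gap between Corollary \ref{cor-sun} and the cases $g \leq 17$ of Sun's conjecture seems to require explicit constructions.

When the Euler genus falls below about $n^2/10$, pentagons no longer hold enough edges, and the next natural patch is a hexagon with all nine diagonals. Mixing pentagons with hexagons leads to the value $\frac{25}{6}m - \frac{35}{2}a$, which Pach, Radoi\v{c}i\'c, Tardos, and T\'oth \cite{PRTT} proposed as a lower bound in the sphere. Is there an exact formula like that of Theorem \ref{thm-main} down to Euler genus about $n^2/12$, and what corrections does the residue of $n$ modulo 12 force?

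\end{document}
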